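# Logarithmic Dieudonné theory over singular bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for logarithmic $p$-divisible groups, over an $F$-finite fs log scheme and its Kummer syntomic covers, to be classified by filtered logarithmic Dieudonné crystals. In characteristic $p$ the classification holds over all logarithmic complete intersections, for every $p$.

In [K, Thm. 6.3], Kato announced a classification of log $p$-divisible groups by filtered Dieudonné crystals on the narrow log crystalline site. He assumes that $p$ is odd and that the base modulo $p$ is smooth over a monomial quotient $k[P]/(L)$ of a toric ring. His outline of proof depends on an unpublished preprint.

We replace these assumptions by an exact one. The classification holds on all Kummer syntomic covers of $X$ if and only if their log crystalline $H^0$ has no $p$-torsion and, when $p=2$, $X$ has characteristic $2$ (Thm. 1.4). The torsion condition holds for log complete intersections, and on the full log crystalline site it holds only for them (Thm. 1.6). In §7 we deduce Kato's statement except for one clause, which we show to be false. We assume $F$-finiteness throughout. On the narrower sites we do not obtain a geometric equivalent of the torsion condition.

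The closest proved result I know is D'Addezio's [DA, Thm. 3.7]. It treats, for all $p$, Frobenius-smooth log schemes, which are regular and have free charts. It rests on Inoue's log prismatic theory [I], which extends work of Würthen and Zhao [WZ]. For trivial log structure, Lau [L2, Cor. 1.7, 1.8], generalizing de Jong [dJ], proved the equivalence for complete intersections and for torsion free PD envelopes. That torsion can destroy full faithfulness goes back to an example of Berthelot and Ogus (see [BM]).

Our main input is Lau's theorem on semiperfect rings [L1]. Like Inoue, we descend from an infinite root cover. Here that cover need not be flat, and PD envelopes need not commute with it. We get around this with the embedding of $\mu_p$ in the PD hull of $\mathbf G_m$, familiar from the work of Drinfeld and of Bhatt and Lurie [BL].

## 1. Filtered Dieudonné crystals; definitions and results

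**1.1.** Let $X$ be a locally Noetherian fs log scheme on which a prime $p$ is locally nilpotent, such that the Frobenius $\varphi$ of $\bar X=X\otimes\mathbb F_p$ is finite. Charts are fs monoids with torsion free groups. Fix a sheaf of ideals $K\subset M_X$ which maps to $0$ in $\mathcal O_X$ and is étale locally generated by an ideal $L$ of a chart. Log schemes over $X$ carry the ideal generated by $K$.

We use the categories
$$(p\text{-div}/X)_c\subset(p\text{-div}/X)_d\subset(p\text{-div}/X)_e=(p\text{-div}/X)_f$$
of [K, 4.1, 7.1]. The last consists of the $p$-divisible sheaves $G$ on the Kummer log flat site whose $G[p^n]$ are locally classical finite locally free group schemes. The index $d$ means that the $G[p^n]$ and their Cartier duals are representable, and $c$ means classical.

Our crystalline site consists of the log PD thickenings $U\to T$ of [K, 5.1], with $U$ étale over $\bar X$, such that sections of $M_T$ lying over $K$ vanish in $\mathcal O_T$. For $K=\emptyset$ it is the full log crystalline site. If $K$ consists of all sections vanishing on $\bar X$, it is the narrow site of [K, 5.7]. The thickening $\bar X\to X$ is an object. Write $H^0_{\rm crys}(X)$ for the global sections of the structure sheaf.

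**1.2.** Let $\mathcal{DC}(X)$ be the category of quadruples $(\mathcal D,f,v,H)$ as follows.

* $\mathcal D$ is a crystal of finite locally free modules.
* The maps $f:\varphi^*\mathcal D\to\mathcal D$ and $v:\mathcal D\to\varphi^*\mathcal D$ satisfy $fv=p$ and $vf=p$.
* $H\subset\mathcal D_X$ is locally a direct summand and is *admissible* in Grothendieck's sense. That is, whenever $p\mathcal O_T=0$, the pullback of $H$ along the map $T\to U$ induced by Frobenius is the image of $v_T$.

There is a *classical functor* $\mathbf D:(p\text{-div}/X)_c\to\mathcal{DC}(X)$, given by the covariant Dieudonné crystal and the Hodge filtration [BBM, 3.3, 4.3.10]. Here $H=\operatorname{Lie}(G^*)^\vee$ and $\mathbf D(G)_X/H=\operatorname{Lie}(G)$. In particular,
$$\mathbf D(\mathbb Q_p/\mathbb Z_p)=(\mathcal O,p,1,\mathcal O_X),\qquad \mathbf D(\mu_{p^\infty})=(\mathcal O,1,p,0).$$
Let $\mathcal{DC}(\cdot)_e$ be the stackification of $\mathcal{DC}$ for the Kummer étale topology.

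**1.3.** For a chart $P$ of $X$ and $m\ge1$, put $P_m=\frac1mP\subset P^{\rm gp}\otimes\mathbb Q$ and $X_m=X\otimes_{\mathbb Z[P]}\mathbb Z[P_m]$. We call $X_m\to X$ a *root morphism*. A morphism is *Kummer syntomic* if étale locally it is a composite of root morphisms and strict syntomic morphisms. Consider the condition:

1.3.1. *For every Kummer syntomic $U\to X$, the ring $H^0_{\rm crys}(U)$ has no $p$-torsion.*

**Theorem 1.4.** *The following are equivalent.*

(i) *$X$ satisfies 1.3.1, and either $p\ne2$ or $p\mathcal O_X=0$.*

(ii) *For every Kummer syntomic $U\to X$, the classical functor extends to an equivalence $(p\text{-div}/U)_d\simeq\mathcal{DC}(U)$.*

(iii) *For every such $U$, the classical functor is fully faithful.*

*Under (i), the equivalences can be chosen compatibly with pullback, and they induce $(p\text{-div}/X)_e\simeq\mathcal{DC}(X)_e$.*

**1.5.** A homomorphism of Noetherian rings is *l.c.i.* if its André–Quillen homology $H_2$ vanishes with coefficients in every residue field [Av]. For a surjection, this means that the kernel is locally generated by a regular sequence. We call $\bar X$ a *log complete intersection* if étale locally there is a chart $(P,L)$ such that
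$$\mathbb F_p[P_m]/(L)\to\mathcal O(\bar X_m)$$
is l.c.i. for every $m$. The following examples are justified in 6.1.

1.5.1. $\bar X$ is flat and l.c.i. over $\mathbb F_p[P]/(L)$. This includes Kato's hypothesis [K, 6.2.1].

1.5.2. $K=\emptyset$, and each completed strict local ring of $\bar X$ is a quotient of some $\kappa[[P]][[t_1,\dots,t_n]]$ by a regular sequence, where $P$ is a sharp chart. By [K3, 3.2], this includes log regular schemes of characteristic $p$ and the reductions modulo $p$ of log regular schemes of mixed characteristic.

**Theorem 1.6.** *If $\bar X$ is a log complete intersection, then $X$ satisfies 1.3.1. If $K=\emptyset$, the converse holds.*

Thm. 1.4 is proved in §§4–5, after local studies, and Thm. 1.6 in §6.

## 2. Filtered Dieudonné crystals; a local description

**2.1.** A *framing* of $X=\operatorname{Spec}R$ consists of:

* a chart $Q=P\oplus\mathbb Z^s$ with an ideal $L$ generating $K$;
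* a regular Noetherian $\mathbb F_p[\mathbb Z^s]$-algebra $S$ in which the basis of $\mathbb Z^s$ is a $p$-basis;
* an $\mathbb F_p[\mathbb Z^s]$-homomorphism $S\to\bar R=R/p$ such that $S[P]\to\bar R$ is surjective.

Locally, every chart $P$ extends to a framing. Indeed, $\bar R$ is locally generated over $\bar R^p$ by finitely many units, and these lift to a $p$-basis of a regular Noetherian ring surjecting onto $\bar R$ [Ga, Rem. 13.6]. We invert the lifts.

Fix a framing and put $N=Q^{\rm gp}$. Let $\tilde S$ be the flat $p$-complete lift of $S$ over $\mathbb Z_p[\mathbb Z^s]$. Put
$$\Lambda=(\tilde S[P]/(L))^\wedge_p,\qquad I=\ker(\Lambda\to\bar R).$$
The ring $\Lambda$ is Noetherian and has no $p$-torsion. Let $E$ be the PD envelope of $I$, compatible with the divided powers of $p$, and let $D$ be its $p$-completion. The quotient of $E$ by its $p$-power torsion is
$$E'=\Lambda[a^n/n!:a\in I,\ n\ge1]\subset\Lambda[1/p].$$

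The cover $X_m=\operatorname{Spec}R_m$ defined by $Q$ inherits a framing. We denote its rings by $\Lambda_m,E_m,E'_m,D_m$. We have $\Lambda_m=\Lambda\otimes_{\mathbb Z[Q]}\mathbb Z[Q_m]$. Since $Q$ is saturated, $\Lambda$ is a direct summand of the $\Lambda$-module $\Lambda_m$.

**2.2.** The ring $D$ has a universal property. Let $(A,J)$ be a $p$-complete PD ring with $p\in J$, compatible with the divided powers of $p$. Suppose we are given a homomorphism $\bar R\to A/J$ and a multiplicative lift $c:Q\to A$ of $Q\to A/J$ with $c(L)=0$. *Then a unique PD homomorphism $D\to A$ induces both.*

Indeed, Frobenius kills $J/p$, so the lift of the $p$-basis determines a unique lift $S\to A/p$. It lifts uniquely to $\tilde S\to A$ by formal étaleness, and then extends to $\Lambda$ and to $D$.

In particular we get a map $D\to R$, and a Frobenius lift $\varphi$ on $D$ with $\varphi(q)=q^p$ for $q\in Q$.

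**2.3.** Write $u^q$ for the element of a group ring attached to $q$. Let $\mathcal T$ be the formal group whose ring is the $p$-completed PD envelope of the augmentation ideal of $\mathbb Z_p[N]$. By 2.2, it acts on $D$ through $q\mapsto qu^q$.

By 2.2 again, morphisms from a thickening $T$ to $\operatorname{Spf}D$ are the same as lifts of the chart to $M_T$. Such lifts exist locally and form a torsor under $\operatorname{Hom}(N,1+J)$, where $J$ is the PD ideal. Hence $\operatorname{Spf}D$ covers the final object, with Čech nerve $\operatorname{Spf}D\times\mathcal T^j$. So crystals are $\mathcal T$-equivariant finite projective $D$-modules $M$.

Choose a basis of $N$, with corresponding coordinates $u_i$. As in [K1, §6], the coaction is given by commuting operators $\theta_i$:
$$x\longmapsto\sum_{n}\Big(\prod_i\prod_{0\le j<n_i}(\theta_i-j)\Big)(x)\ \prod_i\gamma_{n_i}(u_i-1).\tag{2.3.1}$$
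On $D$, the $\theta_i$ are the PD derivations extending the logarithmic derivations of $\Lambda$. Their common kernel is $H^0_{\rm crys}(X)$.

Thus $\mathcal{DC}(X)$ is the category of equivariant triples $(M,f,v)$ with a direct summand $H\subset M\otimes_DR$ such that
$$H\otimes_{R,\varphi}D/p=\operatorname{im}(v)\quad\text{in }\varphi^*M/p.\tag{2.3.2}$$
Here $\varphi$ acts on $\mathcal T$ by $u^q\mapsto u^{pq}$.

**2.4.** Put $Q_\infty=\bigcup Q_m$, $N_\infty=N\otimes\mathbb Q$, $\Gamma=N_\infty/N$ and $R_\infty=\varinjlim R_m$. The ring $R_\infty$ is $\Gamma$-graded, with degree zero part $R$. Equivalently, $\Delta=\operatorname{Spec}\mathbb Z[\Gamma]$ acts on it.

Let $B$ be the $p$-completion of $\varinjlim E_m$. Define a formal group $\mathcal G$ and rings $B(j)$ by
$$\mathcal O(\mathcal G)=\mathcal O(\mathcal T)\,\hat\otimes_{\mathbb Z[N]}\,\mathbb Z[N_\infty],\qquad B(j)=B\,\hat\otimes\,\mathcal O(\mathcal G^j).$$

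The ring $\mathbb S=S[P]\otimes_{\mathbb Z[Q]}\mathbb Z[Q_\infty]$ is perfect. So is $\mathbb S[N_\infty^j]$, and $\bar R_\infty[\Gamma^j]$ is its quotient by a finitely generated ideal. The ring $A_{\rm cris}$ of this quotient is the completed PD envelope of $W(\mathbb S[N_\infty^j])$ along it. In that Witt ring, monomials are Teichmüller elements. Therefore
$$B(j)=A_{\rm cris}(\bar R_\infty[\Gamma^j])/\mathfrak k,\tag{2.4.1}$$
where $\mathfrak k$ is the closed ideal generated by the $\gamma_n([l])$ with $l\in L$, $n\ge1$.

By functoriality of $A_{\rm cris}$, the action of $\Delta$ gives an action of $\mathcal G$ on $B$, with $q\mapsto qu^q$. By 2.2, the map $D\to B$ is equivariant for $\mathcal G\to\mathcal T$.

**2.5.** In $\mathbb Z_p[N/pN]$, the augmentation ideal $J$ satisfies $x^p\in pJ$ for all $x\in J$, so it has divided powers. This embeds $\operatorname{Spf}\mathbb Z_p[N/pN]$ in $\mathcal T$. Its inverse image in $\mathcal G$ is diagonalizable with character group $N_\infty/pN$.

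Hence equivariant $D$-modules are graded by $N/pN$, and equivariant $B$-modules by $N_\infty/pN$. Gradings are understood modulo each $p^n$. We write $M^a$ for the part of degree $a$. A monomial $q$ has degree $q\bmod pN$, and $\varphi$ multiplies degrees by $p$.

Let $A$ be any ring graded by a torsion abelian group $\Omega$, and $M$ a graded finite projective module. Call $M$ *pure* if $M^0$ is finite projective over $A^0$ and $M=M^0\otimes_{A^0}A$. For a geometric point $x:A\to k$, the degrees $a$ with $x(A^a)\ne0$ form a subgroup of $\Omega$. Let $\Omega_x$ be the quotient. The fibre $M\otimes_Ak$ is $\Omega_x$-graded, and we call its degrees the *weights* at $x$.

**Lemma 2.6.** *$M$ is pure if and only if all its weights are zero.*

*Proof.* Necessity is clear. Suppose the weights at $x$ vanish. Choose homogeneous elements giving a basis of the fibre. After multiplying them by homogeneous elements of $A$ not killed by $x$, we may assume that they have degree zero. They define a graded map from a free module to $M$.

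The cokernel has a homogeneous annihilator which is not killed by $x$. Taking a power, we see that the cokernel is killed by some $s\in A^0$ with $x(s)\ne0$. Invert $s$ and repeat the argument for the kernel, which is now finitely generated. Since $\operatorname{Spec}A\to\operatorname{Spec}A^0$ is surjective, $M$ has a basis of degree zero locally on $\operatorname{Spec}A^0$. ∎

For $D$ and $B$, we apply this lemma modulo each $p^n$. The next argument is modelled on [K, 7.5].

**Lemma 2.7.** *Let $(M,f,v)$ be an equivariant triple over $A=D$ or $A=B$. If $A=D$, then $M$ is pure. If $A=B$, then $M$ is pure if and only if the $\Gamma$-graded module $M\otimes_BR_\infty$ is pure.*

*Proof.* Let $x:A/p\to k$ be a geometric point. By 2.2 it lifts to $\tilde x:A\to W(k)$, commuting with $\varphi$, with $\tilde x(q)=[x(q)]$ for all monomials $q$. A monomial is either killed by $\tilde x$ or has degree zero in $\Omega_x$. By the uniqueness in 2.2, the map $A\to W(k)[\Omega_x]^\wedge$ given by the grading and by $\tilde x$ is therefore equal to $\tilde x$.

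So $M\otimes_AW(k)$ is $\Omega_x$-graded. Over $W(k)$, the map $f$ is a graded injection between free modules of equal rank. Hence multiplication by $p$ permutes the finitely many weights, and they have order prime to $p$.

For $A=D$, the group $\Omega_x$ is killed by $p$. For $A=B$, so is the kernel of $\Omega_x\to\Gamma_x$. Both claims now follow from 2.6. ∎

## 3. Logarithmic $p$-divisible groups; a local description

We keep the framing.

**3.1.** Let $G\in(p\text{-div}/X)_f$. Each $G[p^n]$ becomes classical on some $X_m$, because a quasi-compact Kummer log flat cover becomes strict and flat over some $X_m$ [K2, 2.7]. Also, $X_m\times_XX_m=X_m\times\operatorname{Spec}\mathbb Z[\frac1mN/N]$ in fs log schemes.

Descent of sheaves and passage to the limit therefore identify $(p\text{-div}/X)_f$ with the category of $\Delta$-equivariant $p$-divisible groups over $R_\infty$. (Exactness for classical finite group schemes is the same in the two flat topologies: kernels agree, and surjectivity is checked on fibres.)

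In the same way, log flat vector bundles are $\Gamma$-graded finite projective $R_\infty$-modules, and the classical ones are the pure ones. By [K, 7.3], all $G[p^n]$ are representable if and only if $\operatorname{Lie}(G)$ is classical. Thus:

3.1.1. *$G$ lies in $(p\text{-div}/X)_d$ if and only if $\operatorname{Lie}(G)$ and $\operatorname{Lie}(G^*)$ are pure.*

**3.2.** We recall Lau's theorem. Let $R'$ be a quotient of a perfect $\mathbb F_p$-algebra by a finitely generated ideal. Put $A=A_{\rm cris}(R')$ and $J=\ker(A\to R')$. By [SW, 4.1.8], there is a functorial $\varphi$-linear map $\varphi_1:J\to A$ with $p\varphi_1=\varphi$ and $\varphi_1(p)=1$. For $[a]\in J$ it satisfies
$$\varphi_1(\gamma_n([a]))=\frac{(pn)!}{p\cdot n!}\,\gamma_{pn}([a]).\tag{3.2.1}$$

A *window* is a finite projective module $M$ with a submodule $M_1$ and $\varphi$-linear maps $F:M\to M$, $F_1:M_1\to M$, such that $F_1(ax)=\varphi_1(a)F(x)$ for $a\in J$. One requires a decomposition $M=M'\oplus M''$ with $M_1=M'\oplus JM''$ for which $F_1|_{M'}\oplus F|_{M''}$ linearizes to an isomorphism $\Psi:\varphi^*M\to M$.

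By [L1, Thms. 1.1, 1.2], *for every $p$, the Dieudonné crystal with its Hodge filtration underlies an equivalence between $p$-divisible groups over $R'$ and windows over $A$, functorial in $R'$.* We make it covariant by Cartier duality.

**Lemma 3.3.** *For $R'=\bar R_\infty[\Gamma^j]$, base change along $A\to B(j)=A/\mathfrak k$ is an equivalence on windows.*

*Proof.* We adapt Lau's argument for straight lifts in [L1]. The coefficient in (3.2.1) has valuation $n-1$. So $\varphi_1$ preserves $\mathfrak k$, and $\varphi_1^{2n}(\mathfrak k)\subset p^nA$.

Objects lift, since $M'$, $M''$ and $\Psi$ lift along the henselian ideal $\mathfrak k$.

Let $M,M^\sharp$ be windows over $A$. For a filtered linear map $g:M\to M^\sharp$, define a linear map $U(g)$ by
$$U(g)F_1=F_1g\ \text{ on }M',\qquad U(g)F=Fg\ \text{ on }M''.$$
Then $g$ is a morphism of windows if and only if $U(g)=g$. The linear lifts of a morphism over $B(j)$ are filtered and form a torsor under $\operatorname{Hom}(M,\mathfrak kM^\sharp)$. On this complete group, $U^{2n}$ takes values divisible by $p^n$. Hence exactly one lift is fixed by $U$. ∎

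**Proposition 3.4.** *Assume that $B$ has no $p$-torsion, and that $p\neq2$ or $pR=0$. Then $(p\text{-div}/X)_f$ is equivalent to the category of $\mathcal G$-equivariant triples $(M,f,v)$ over $B$, with a graded direct summand $H\subset M\otimes_BR_\infty$ satisfying the analogue of (2.3.2) over $B/p$. The subcategory $(p\text{-div}/X)_d$ corresponds to the pure $M$.*

*Proof.* The rings $B(j)$ have no $p$-torsion. We first check that windows over $B(j)$ are the same as quadruples $(M,f,v,\bar H)$ with $\bar H\subset M\otimes\bar R_\infty[\Gamma^j]$ admissible.

A window gives $f=\Psi(p\oplus1)$ and $v=(1\oplus p)\Psi^{-1}$. Conversely, given a quadruple, choose $M=M'\oplus M''$ with $M'$ lifting $\bar H$. Admissibility gives $v=(1\oplus p)w$ and $f=\Psi(p\oplus1)$ for some linear maps $w,\Psi$. From $fv=p$ we get $\Psi w=1$, so $\Psi$ is an isomorphism. Morphisms agree because there is no $p$-torsion.

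By 3.2 and 3.3, these quadruples classify $p$-divisible groups over $\bar R_\infty[\Gamma^j]$. If $p\ne2$, the divided powers on $pR_\infty[\Gamma^j]$ are nilpotent. By [Me, V, 1.6], lifts of the group to $R_\infty[\Gamma^j]$ then correspond to lifts of $\bar H$.

All of this is functorial in the cosimplicial ring $R_\infty[\Gamma^\bullet]$. Taking descent data and using 3.1 proves the first assertion.

The weights of $M\otimes R_\infty$ are those of $\operatorname{Lie}(G^*)^\vee$ together with those of $\operatorname{Lie}(G)$. So the second assertion follows from 3.1.1, 2.6 and 2.7. ∎

## 4. The categorical equivalence

In this section $X$ satisfies (i) of Thm. 1.4. In 4.1 and 4.2 it is also framed.

**Lemma 4.1.** (1) *The map $E_m\to D_{mp}$ factors through $E'_m$.*

(2) *$B$ has no $p$-torsion.*

(3) *The map $D^0\to B^0$ is bijective.*

*Proof.* Only 1.3.1 is used. Write $I=(p,f_1,\dots,f_c)$. Let $F_n\subset D$ be the $\Lambda$-submodule generated by the $\gamma_\alpha(f)=\prod\gamma_{\alpha_i}(f_i)$ with $|\alpha|\le n$. The union of the $F_n$ is the image of $E$.

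Put $\psi_i=\theta_i^p-\theta_i$. On $\Lambda/p$ it is a derivation killing $Q$, so it is zero. Since $\theta_i\gamma_\alpha(f)\in F_{|\alpha|-1}$, we get
$$\psi_iF_n\subset F_{n-1}+pF_n.$$
Thus $\psi_i$ is $p$-adically nilpotent on the finite $\Lambda$-module $F_n$. It follows that (2.3.1) converges in $F_n$, so $F_n$ is graded. It also follows that $\psi_i$ is nilpotent on $F_n[p]$, because $F_n[p]\cap p^eF_n=0$ for large $e$.

We claim that *$F_n^0$ has no $p$-torsion*. Otherwise the $\theta_i$ have a common eigenvector $t\ne0$ in $F_n^0[p]$, with eigenvalues $a_i\in\{0,\dots,p-1\}$. By (2.3.1), the coaction sends $t$ to $t\prod u_i^{a_i}$. As $t$ has degree zero, all $a_i$ vanish. So $t\in H^0_{\rm crys}(X)$, contrary to 1.3.1.

The image of $D_m$ in $D_{mp}$ has degree zero for the grading attached to $X_{mp}$, since $Q_m^{\rm gp}=pQ_{mp}^{\rm gp}$. The claim for $X_{mp}$ therefore gives (1). By (1), $B$ is the $p$-completion of $\varinjlim E'_m$. This gives (2).

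The kernel of $D\to(E')^\wedge$ lies in the closure of the $p$-power torsion of $\bigcup F_n$. Projecting to degree zero and using the claim, we see that it meets $D^0$ trivially. The projections $\Lambda_m\to\Lambda$ make $E'$ a direct summand of $\varinjlim E'_m$, so $(E')^\wedge\to B$ is injective. Hence $D^0\to B^0$ is injective.

Finally, $B/p$ is spanned by products $dq$ with $d\in D$ homogeneous and $q\in Q_\infty$. If $dq$ has degree zero, then $q\in N\cap Q_\infty=Q$. So $D^0\to B^0$ is surjective modulo $p$, and hence surjective. ∎

**Proposition 4.2.** *Base change along $D\to B$ is an equivalence from $\mathcal{DC}(X)$ to the category of pure objects in 3.4.*

*Proof.* Put $C=D^0=B^0$. For the gradings by translation, we also have $\mathcal O(\mathcal T)^0=\mathcal O(\mathcal G)^0$. Call this Hopf algebra $O$.

The groups are commutative, so the coaction on an equivariant module $M$ carries $M^0$ into $M^0\hat\otimes O$. Hence $M\mapsto M^0$ identifies pure equivariant modules, over $D$ and over $B$ alike, with finite projective $C$-modules carrying a semilinear coaction of $O$. These identifications commute with $\varphi^*$. By 2.7, every object of $\mathcal{DC}(X)$ is pure. This matches the triples $(M,f,v)$.

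A graded direct summand of $M^0\otimes_CR_\infty$ has only zero weights, and so does the quotient. By 2.6, it comes from a unique direct summand $H\subset M^0\otimes_CR$.

The Frobenius map $R\to D/p$ lands in $C/p$, so (2.3.2) makes sense over $C/p$. The condition over $C/p$ implies those over $D/p$ and $B/p$ by base change. Each of those implies it, by taking degree zero parts. ∎

**4.3.** We prove that (i) implies (ii). For framed $X$, 3.4, 4.1 and 4.2 give an equivalence
$$\mathbf D:(p\text{-div}/X)_d\to\mathcal{DC}(X).$$
It is characterized by an equivariant identification of $\mathbf D(G)\otimes_DB$ with the filtered Dieudonné module of $G_{R_\infty}$. In particular, it extends the classical functor.

Consider a morphism between framed log schemes satisfying (i), together with a compatible map of the charts and their ideals. By 2.2 and the functoriality of $A_{\rm cris}$, it induces compatible equivariant maps of the rings $D$ and $B$. So $\mathbf D$ commutes with such pullbacks, transitively.

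Near a geometric point, finitely many charts $Q^{(i)}$ map to one chart, namely the inverse image of the stalk of $M_X$ in $\bigoplus (Q^{(i)})^{\rm gp}$ [K1, 2.10]. This chart extends to a framing. Using two charts gives an isomorphism between the local functors, and using three gives the cocycle condition. Both sides are étale stacks, so the functors glue. The same construction gives compatibility with pullback. Since (i) passes to Kummer syntomic $U\to X$, we obtain (ii).

By [K, 7.1, 7.3], the Lie algebras of an object of $(p\text{-div}/X)_e$ and of its dual become classical on a Kummer étale cover. So $(p\text{-div}/\cdot)_e$ is the Kummer étale stackification of $(p\text{-div}/\cdot)_d$. Kummer étale covers are refined by strict étale covers of root covers of order prime to $p$, and these are Kummer syntomic. The last assertion of Thm. 1.4 follows.

## 5. Necessity of the hypotheses

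Clearly (ii) implies (iii). We assume (iii) and prove (i).

**Lemma 5.1.** *For any framing, if $t\in D$ and $pt=0$, then $\varphi(t)=0$.*

*Proof.* The kernel of $W_2(D)\to\bar R$ has divided powers. One defines $\gamma_n(a,b)$ by the universal formula with ghost components $\gamma_n(a)$ and $\gamma_n(a^p+pb)$. The formula is integral because, for $n\geq1$, both $\gamma_n(a)^p$ and $\gamma_n(a^p+pb)$ are divisible by $p$ in $\mathbb Z_p[b]\langle a\rangle$. The axioms are checked in the torsion free universal cases.

By 2.2, $q\mapsto[q]$ defines a map $D\to W_2(D)$ with ghost components $\mathrm{id}$ and $\varphi$. So $D$ is a $\delta$-ring. Now $0=\delta(pt)=\varphi(t)-p^{p-1}t^p=\varphi(t)$. ∎

**5.2.** Suppose that 1.3.1 fails. Then some framed Kummer syntomic $U$ has a nonzero $t\in H^0_{\rm crys}(U)\subset D$ with $pt=0$.

Let $U'=U\times\mu_p$, with coordinate $z$ on $\mu_p$, and add $z$ to the framing. The new envelope is $D\hat\otimes\mathbb Z_p[z^{\pm1}]\langle z^p-1\rangle$, and $z^p-1$ is part of a topological $\mathbb Z_p$-basis of the second factor. So
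$$t'=t\,(z^p-1)\neq0.$$
Because $pt=0$, all the derivations $\theta_i$ kill $t'$. Moreover $\varphi(t')=0=pt'$ by 5.1, and $t'$ vanishes in $\mathcal O_{U'}$. Thus $t'$ is a nonzero morphism $\mathbf D(\mathbb Q_p/\mathbb Z_p)\to\mathbf D(\mu_{p^\infty})$ in $\mathcal{DC}(U')$.

In a Noetherian local ring of residue characteristic $p$, we have
$$\bigcap_n\{a^{p^n}:a\in1+\mathfrak m\}\subset\bigcap_n(1+\mathfrak m^{n+1})=\{1\}.\tag{5.2.1}$$
Hence $\operatorname{Hom}_{U'}(\mathbb Q_p/\mathbb Z_p,\mu_{p^\infty})=0$. This contradicts (iii).

**5.3.** For a unit $w$, let $G_w$ be the Kummer extension of $\mathbb Q_p/\mathbb Z_p$ by $\mu_{p^\infty}$ attached to $w$. Let $p=2$. Over $\mathbb Z_2$, the groups $G_{-1}$ and $G_1$ have the same reduction modulo $2$.

Pushout along $2:\mu_{2^\infty}\to\mu_{2^\infty}$ gives a map $G_{-1}\to G_1$. It acts as $\operatorname{diag}(2,1)$ on the common Dieudonné module $\mathbb Z_2^2$, and carries the Hodge filtration of $G_{-1}$ into that of $G_1$, which is $0\oplus\mathbb Z_2$. So the two filtrations coincide.

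By (iii), $G_{-1}\cong G_1$ over $X$. Over each local ring, the connected–étale sequence of $G_{-1}$ therefore splits, so $-1$ is a $2^n$-th power for all $n$. By (5.2.1), $-1=1$. This completes the proof of Thm. 1.4.

## 6. Log complete intersections

**6.1.** By the Jacobi–Zariski sequence, the vanishing of $H_2$ in 1.5 is unaffected by a smooth extension of the source or a faithfully flat syntomic extension of the target.

Compare two charts through the common chart of 4.3. After localization, each comparison has the form $P\to P\oplus\mathbb Z^t$. It adds Laurent variables to the source and $m$-th roots of units to the target. So the condition in 1.5 is independent of the chart, for each $m$. It follows that being a log complete intersection passes to Kummer syntomic covers.

For a framing, $\mathbb F_p[Q_m]/(L)\to\Lambda_m/p$ has zero cotangent complex. So the condition says that $I\cdot(\Lambda_m/p)$ is locally generated by a regular sequence.

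Example 1.5.1 follows by flat base change. If $K=\emptyset$, the rings $\Lambda_m/p$ are normal and Cohen–Macaulay [Ho], and the finite extensions $\Lambda/p\subset\Lambda_m/p$ preserve heights. Hence *for $K=\emptyset$ the condition for $m=1$ implies it for all $m$*. The condition for $m=1$ can be read on completions [Av], which gives 1.5.2.

**6.2.** We prove the first half of Thm. 1.6. In a $\delta$-ring without $p$-torsion, the PD envelope of a sequence which is regular modulo $p$ has no $p$-torsion [BS, 2.38, 2.39]. Apply this to the local rings of $\Lambda$ at primes containing $I$. We find that $D/p^n$ is flat over $\mathbb Z/p^n$ for all $n$. So $D$, and hence $H^0_{\rm crys}$, has no $p$-torsion. By 6.1, the same holds on all Kummer syntomic covers.

**6.3.** For the converse, let $X$ be framed and satisfy 1.3.1. For a prime $\mathfrak q\supset I$ of $\Lambda$, let $\nu(\mathfrak q)$ be the minimal number of generators of $I\cdot(\Lambda/p)_{\mathfrak q}$, and let $(f_i)$ be a minimal system.

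Let $m$ be a power of $p$. Then $\mathcal O=(\Lambda_m/p)_{\mathfrak q}$ is local, say with maximal ideal $\mathfrak m$. The system $(f_i)$ remains minimal over $\mathcal O$, since $\Lambda$ is a direct summand of $\Lambda_m$. By [St, Tag 07H7],
$$(D_m/p)_{\mathfrak q}=\mathcal O\langle y\rangle\Big/\Big(y_i-f_i,\ \ \gamma_n\big(\textstyle\sum a_iy_i\big)\Big),\tag{6.3.1}$$
where $n\ge1$ and $(a_i)$ runs through the relations $\sum a_if_i=0$ over $\mathcal O$. By minimality, all $a_i$ lie in $\mathfrak m$. This has two consequences.

6.3.2. Modulo $\mathfrak m$, the ring (6.3.1) is $(\mathcal O/\mathfrak m)\langle y\rangle/(y_i)$. It has the basis $\gamma_{p\alpha}(y)$, where $\alpha$ runs through all multi-indices.

6.3.3. If $e>1$ is a power of $p$, then $(\partial/\partial y_j)^e$ is an $\mathcal O$-linear derivation of $\mathcal O\langle y\rangle$. It kills $y_i-f_i$ and sends $\gamma_n(\sum a_iy_i)$ to $a_j^e\gamma_{n-e}(\sum a_iy_i)$, read as $0$ for $n<e$. So it induces a derivation from (6.3.1) to its quotient by $\mathfrak m^e$.

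**Lemma 6.4.** *If $\mathfrak p$ is minimal over $I$, then $\nu(\mathfrak p)\le\dim(\Lambda/p)_{\mathfrak p}$. Here $K$ is arbitrary.*

*Proof.* Write $\nu$ and $d$ for the two numbers, and lift the $f_i$ to $\Lambda_{\mathfrak p}$. Let $\mathfrak b$ be the ideal of $\Lambda_{\mathfrak p}$ generated by the elements $(pn)!\,\gamma_{p\alpha}(f)$ with $|\alpha|\le n$. The module $\mathfrak b/(pn)!\subset E'_{\mathfrak p}$, obtained by dividing by $(pn)!$, maps to $(D_p)_{\mathfrak p}$ by 4.1(1). By 6.3.2, it needs $\binom{n+\nu}{\nu}$ generators.

The ideal $\mathfrak b$ contains $(pn)!$ and all $f_i^{pn}$. So it contains $\mathfrak p^e$ for some $e=O(n)$. Put $Y=\mathfrak b/\mathfrak p^{e+1}$ and $Z=\Lambda_{\mathfrak p}/\mathfrak p^{e+1}$. Writing $\lg$ for length, we get
$$\binom{n+\nu}{\nu}\le\lg(Y/pY)=\lg(Y[p])\le\lg(Z[p])=\lg(Z/pZ)=O(n^d).$$
Hence $\nu\le d$. ∎

**Lemma 6.5.** *If $K=\emptyset$ and $I\subset\mathfrak p\subset\mathfrak q$ are primes of $\Lambda$ over $I$, then $\nu(\mathfrak q)=\nu(\mathfrak p)$.*

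*Proof.* Suppose that $\nu(\mathfrak q)>c=\nu(\mathfrak p)$. Localize at $\mathfrak q$ and use 6.3 with $m=p^2$. Let $\kappa$ be the residue field of $\mathcal O$ over $\mathfrak p$. Choose a discrete valuation ring $V\subset\kappa$ dominating the image of $\mathcal O$.

Number the minimal generators $f_0,f_1,\dots$ so that $f_1,\dots,f_c$ is a basis of the $V$-lattice spanned by all of them in $(I/p\Lambda)\otimes\kappa$. Then there is a relation $\sum_{i=0}^ca_if_i=0$ over $\Lambda/p$ with $a_0\notin\mathfrak p$.

*Step 1: a relation in $E'_p$.* The reduced ring $\Lambda_p/p$ contains the $p$-th roots of $a_i$ and $f_i$. Lift them to $A_i,F_i\in\Lambda_p$, so that $\sum A_iF_i\in p\Lambda_p$. Put $J=I\Lambda_p$.

Taking $p$-th powers gives $\sum(A_iF_i)^p=ph$ with $h\in(p,F_0,\dots,F_c)$. Thus $h^p\in J$. Taking $p$-th powers again and dividing by $p!$ gives, in $E'_p$,
$$\sum_{i=0}^c b_iz_i=w,\qquad b_i=A_i^{p^2},\quad z_i=\gamma_p(F_i^p),\quad w\in J^2.$$

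For $x,y\in J$ we have $\gamma_j(xy)=j!\,\gamma_j(x)\gamma_j(y)$. Since $w$ is a finite sum of such products $xy$, two things follow.

* Each $\gamma_j(-w)$ lies in $\Lambda_p+pE'_p$.
* For a large power $\ell$ of $p$, there is an integer $k=O(\log\ell)$ with $1\le k<\ell$ and $\gamma_k(-w)\in p\ell E'_p$.

*Step 2: division by $\ell$.* Put
$$T=\prod_{i=1}^c\gamma_{\ell-1}(z_i),\qquad u=\sum_{j=0}^{k-1}b_0^{k-1-j}\gamma_j(-w)\gamma_{\ell-1-j}(z_0).$$
For $i\ge1$ we have $z_iT=\ell T_i$, where $T_i$ is $T$ with $\gamma_{\ell-1}(z_i)$ replaced by $\gamma_\ell(z_i)$. A direct expansion gives
$$(b_0z_0-w)u=\ell\sum_{j=0}^{k-1}b_0^{k-j}\gamma_j(-w)\gamma_{\ell-j}(z_0)+k\gamma_k(-w)\gamma_{\ell-k}(z_0).$$
Multiply the relation of Step 1 by $uT$ and divide by $\ell$. We obtain
$$T\sum_{j=0}^{k-1}b_0^{k-j}\gamma_j(-w)\gamma_{\ell-j}(z_0)+u\sum_{i=1}^cb_iT_i\ \in\ pE'_p.$$
By 4.1(1), this element vanishes in the ring (6.3.1).

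*Step 3: a contradiction.* In that ring, $\gamma_n(z_i)$ is a unit multiple of $\gamma_{pn}(y_i)$. Apply the derivation $(\partial/\partial y_0)^{p\ell}$ of 6.3.3. It kills every factor above except $\gamma_\ell(z_0)$, which it sends to a unit. Hence
$$a_0^{pk}\,T\in\mathfrak m^{p\ell}\,(D_{p^2}/p)_{\mathfrak q}.$$

By 6.3.2 at $\mathfrak p$, the ring maps to $\kappa\langle y_1,\dots,y_c\rangle/(y_i)$. Let $\lambda$ be the $\mathcal O$-linear form given by the coefficient of $\prod_i\gamma_{p(\ell-1)}(y_i)$. Each $\gamma_n(f_j)$ maps to the $n$-th divided power of a $V$-linear combination of $y_1,\dots,y_c$. So $\lambda$ takes values in $V$, and $\lambda(T)$ is a unit.

It follows that $k\cdot\operatorname{ord}_V(a_0)\ge\ell$. This is impossible for large $\ell$, since $k=O(\log\ell)$ and $a_0\neq0$ in $V$. ∎

**6.6.** Let $K=\emptyset$. By 6.4 and 6.5, the number of generators of $I\cdot(\Lambda/p)_{\mathfrak q}$ is at most its height. Since $\Lambda/p$ is Cohen–Macaulay, this ideal is generated by a regular sequence. By 6.1, $\bar X$ is a log complete intersection. This completes the proof of Thm. 1.6.

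## 7. Complements

**7.1.** We compare with [K, Thm. 6.3]. Assume that étale locally $\bar X$ is flat and relatively perfect over $\mathbb F_p[Q]/(L)$ for some chart $(Q,L)$. Kato's hypothesis implies this: add invertible étale coordinates to his chart. So does the hypothesis of [DA].

By flatness, our site is then the narrow site. We use Kato's categories $\mathcal{DC}^{\log}_{h,i}$, where $i=1$ refers to the narrow site and $i=2$ to its nilpotent variant.

**Corollary 7.2.** *Assume 7.1, and that $p\ne2$ or $p\mathcal O_X=0$.*

(1) *There are equivalences*
$$(p\text{-div}/X)_d\simeq\mathcal{DC}^{\log}_{h,i}(X)_c,\qquad(p\text{-div}/X)_e\simeq\mathcal{DC}^{\log}_{h,i}(X)_e$$
*for $i=1$, and also for $i=2$ if $p\ne2$.*

(2) *If $X$ is reduced, the filtration can be omitted in the first equivalence. If moreover $K=\emptyset$, it can be omitted in the second.*

*Proof.* Thm. 1.4 applies, by 1.5.1 and 1.6. We identify the categories locally. Let $A$ be the flat $p$-complete lift of $\bar R$ over $\mathbb Z_p[Q]/(L)$. It has the universal property 2.2, by the same proof. So 2.3 holds with $A$ in place of $D$. Since $A/p=\bar R$, condition (2.3.2) is exactly Kato's condition [K, 6.2(ii)].

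For $m$ prime to $p$, the lift attached to $X_m$ is the Kummer étale cover $A\otimes_{\mathbb Z[Q]}\mathbb Z[Q_m]$, and $\mathcal T$ is unchanged. By 2.6, a Kummer étale bundle on this cover is classical modulo every $p^n$ once it is classical modulo $p$. Thus Kato's crystals of Kummer étale bundles are the crystals on some $X_m$ with descent data. They form our category $\mathcal{DC}(X)_e$.

On the nilpotent site, crystals are modules with commuting operators $\theta_i$ satisfying the Leibniz rule, without the convergence of (2.3.1). For Dieudonné crystals, convergence is automatic. Indeed, $\psi_i=\theta_i^p-\theta_i$ vanishes on $\varphi^*M/p$. On $M/p$ we have $\ker v=\operatorname{im}f$, since $A$ has no $p$-torsion. Hence $\psi_i^2=0$ on $M/p$. This proves (1).

For (2), the ranks of $f$ and $v$ at each geometric point add up to the rank of $M$, as one sees over $W(k)$. So these ranks are locally constant, and $\operatorname{im}v\subset\varphi^*M/p$ is a direct summand. It is stable under the $\theta_i$. Locally it is the graph of a matrix with respect to a basis of the form $1\otimes e_j$, and the $\theta_i$ kill the entries of this matrix.

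The common kernel of the $\theta_i$ on $\bar R$ is $\bar R^p$. For $\mathbb F_p[Q]/(L)$ this holds because $Q\cap pN=pQ$, and it follows for $\bar R$ by flat base change. So $H$ exists locally. Since Frobenius is injective, $H$ is unique and is respected by all morphisms. If $K=\emptyset$, the same argument applies to the reduced schemes $X_m$. ∎

Under Kato's hypothesis, our functor is that of [K, §5]. Indeed, his module over $D$ is descended from the classical modules over $D\otimes_{\mathbb Z[Q]}\mathbb Z[Q_m]$, so it has the property which characterizes $\mathbf D$ in 4.3.

**7.3.** Part (2) of [K, Thm. 6.3] omits the filtration for $(p\text{-div}/X)_e$ over every reduced $X$ satisfying his hypothesis. This fails for the standard log point $X$ over $\mathbb F_p$, with $p$ odd.

The cover $X_2=\operatorname{Spec}\mathbb F_p[t]/(t^2)$ is Kummer étale, and its involution $t\mapsto-t$ inverts $1+t$. Let the involution act by $-1$ on $\mathbb Q_p/\mathbb Z_p$ and trivially on $\mu_{p^\infty}$. Then the groups $G_{1+t}$ and $G_1$ of 5.3 descend to objects of $(p\text{-div}/X)_e$. They are not isomorphic, since $1+t$ is not a $p$-th power.

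Let $T$ be a narrow thickening with PD ideal $J$. The induced cover has ring $\mathcal O_T[t]/(t^2)$. Its divided powers extend to $J+(t)$ by $\gamma_n(j+at)=\gamma_n(j)+at\,\gamma_{n-1}(j)$. So the Dieudonné module on this cover depends only on the group modulo $t$. There the two groups agree, together with their involutions. Hence the two crystals, with $f$ and $v$, are isomorphic.

**7.4.** Neither the narrow site nor the full site is always the better choice.

For a log point over $\mathbb F_p$ whose monoid is not free, the conditions of Thm. 1.4 hold on the narrow site, by 1.5.1. They fail on the full site, by Thm. 1.6.

For $X=\operatorname{Spec}\mathbb F_p[t]/(t^2)$, with both generators of a chart $\mathbb N^2$ sent to $t$, the conditions hold on the full site, by 1.5.2. On the narrow site we may take $\Lambda/p=\mathbb F_p[[t]][a,b]/(a,b)^2$. This ring has dimension one, while the ideal $(t-a,t-b)$ of $X$ needs two generators. So the conditions fail, by 6.4.
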